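\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\bt}{{\bf t}}
\newcommand{\bk}{{\bf k}}
\newcommand{\la}{\lambda}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{Hypergeometric tau-functions from a linear recurrence\\ and a cofactor expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Orlov and Scherbin that hypergeometric
series of Schur functions are tau-functions of the KP and two-dimensional Toda lattice
hierarchies. In Miwa variables the Schur expansion of their fermionic correlator follows from
one linear recurrence with constant coefficients. The full Hirota identity follows by summing
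a finite double sum in two orders. The boson-fermion correspondence, Wick's theorem and the
Sato Grassmannian are not used. The weight function is arbitrary and may have zeros.
\end{abstract}

\section{Introduction}

Many multivariate hypergeometric functions, both ordinary and $q$-deformed, are
specializations of a single series over partitions,
\begin{equation}\label{tau}
\tau_r(M,\bt,\beta)=\sum_\la r_\la(M)\,s_\la(\bt)\,s_\la(\beta),\qquad
r_\la(M)=\prod_{(i,j)\in\la}r(M+j-i).
\end{equation}
Here $M\in\mathbb Z$ and $r:\mathbb Z\to\mathbb C$ is any function. The main result of Orlov and
Scherbin \cite[Proposition 1]{OS1} identifies this series with a fermionic correlator. It is
therefore a tau-function of the Kadomtsev-Petviashvili (KP) hierarchy and, suitably normalized,
of the Toda lattice (TL) hierarchy. Below we prove both assertions directly: the identification
in Proposition 1, and the bilinear equations of the hierarchies in Proposition 2.

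We know of three earlier approaches. The fermionic one \cite{OS1,OS2} (see also \cite{Ok,HO})
uses the boson-fermion correspondence \cite{JM} twice. First it quotes the formula for Schur
functions as matrix elements, which is Lemma 1 of \cite{OS1}. Then it needs the bosonization
rules and an operator identity on the tensor square of the Fock space to reach the Hirota
equations. These prerequisites are proved in \cite{AZ}. The second approach \cite{GJ,KL} treats
KP through the Pl\"ucker relations. Its shortest version \cite[Theorem 2.1]{KL} applies a
diagonal matrix to a point of the Sato Grassmannian, and it rests on Sato's theorem that the
Pl\"ucker and Hirota equations are equivalent. The third approach \cite{CG,C} avoids fermions.
It first computes the action of Bernstein operators on Schur functions, by the Pieri rules and a
sign-reversing involution, and then compares Schur coefficients.

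Each of these arguments ends quickly once its general theory has been built. The simplification
offered here is that no such theory is needed. Proposition 1 uses one commutator and the
definition of a Schur function as a ratio of alternants. Proposition 2 uses the same definition,
the Cauchy-Binet formula, a cofactor expansion and partial fractions. The two proofs are
independent of each other.

The statements are known, and several ingredients have precedents. The substitution of power sums
for the times, which turns Hirota's residue into a finite sum, is due to Miwa \cite{Miwa}.
Conjugating a fermion by an exponential is standard \cite{JM}. Our Lemma 1 is a form of the
classical link between Schur functions and linear recurrent sequences, see \cite{La}. The closest
work is \cite[Sections 3.2 and 3.8]{OS2}, where formulas for the correlator in Miwa variables,
including determinant formulas, are deduced from the fermionic theory. We go the other way
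and start from Miwa variables. Laplace expansions of determinants in Miwa variables are used for
the discrete KP equations in \cite{FS}, and a finite determinant identity of the type that underlies
Section 3.2 appears in \cite[Proposition 3.1]{NOS}. The idea of evaluating one pairing in two ways
comes from the biorthogonal polynomial approach to the Toda lattice \cite{AvM}.

\section{Notations}

We write $\bt=(t_1,t_2,\dots)$, $\beta=(\beta_1,\beta_2,\dots)$ and
$\xi(\bt,z)=\sum_{m\ge1}t_mz^m$. The variables $t_m$ and $\beta_m$ have degree $m$. As in \cite{OS1},
series are formal, and identities between them are understood degree by degree.

Put $[x]=(x,x^2/2,x^3/3,\dots)$. For a list $X=(x_1,\dots,x_N)$ of indeterminates of degree one, put
\begin{equation}\label{miwa}
[X]=\sum_{i=1}^N[x_i],\qquad P_X(u)=\prod_{i=1}^N(u-x_i)=u^Ne^{-\xi([X],1/u)}.
\end{equation}
The first $N$ power sums of $X$ are algebraically independent \cite[I.2]{Mac}. So a
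polynomial identity in $t_1,\dots,t_d$ may be checked at $\bt=[X]$, for any one $N\ge d$.

For $\bk=(k_1,\dots,k_N)$ let $\Delta_{\bk}(X)=\det(x_i^{k_j})$. Let $\delta=(N-1,\dots,1,0)$ and
$\Delta(X)=\Delta_\delta(X)=\prod_{i<j}(x_i-x_j)$. A partition $\la$ has size $|\la|$ and length
$l(\la)$. The Schur function $s_\la(\bt)$ is the homogeneous polynomial of degree $|\la|$ with
\begin{equation}\label{schur}
s_\la([X])=\frac{\Delta_{\la+\delta}(X)}{\Delta(X)}\quad (N\ge l(\la)),\qquad
s_\la([X])=0\quad (N<l(\la)),
\end{equation}
see \cite[I.3]{Mac}.

The fermions $\psi_k,\psi^*_k$ $(k\in\mathbb Z)$ and the charged vacuums obey
\[
[\psi_j,\psi_k]_+=[\psi_j^*,\psi_k^*]_+=0,\qquad [\psi_j,\psi^*_k]_+=\delta_{jk},
\]
\[
\psi_k|M\rangle=0\ \ (k<M),\qquad \psi_k^*|M\rangle=0\ \ (k\ge M),\qquad
\psi_M|M\rangle=|M+1\rangle .
\]
The Fock space of charge $M$ has the following basis and dual basis, labelled by the occupied
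levels $m_i=M+\la_i-i$:
\begin{equation}\label{basis}
|\la,M\rangle=\psi_{m_1}\cdots\psi_{m_N}|M-N\rangle,\qquad
\langle\la,M|=\langle M-N|\psi^*_{m_N}\cdots\psi^*_{m_1}.
\end{equation}
These vectors do not depend on $N\ge l(\la)$, and the empty partition gives $|M\rangle$ and
$\langle M|$. In these bases the matrices of $\psi_k$ and $\psi_k^*$ are transposes of each other.

When $r$ has no zeros, we define $\rho_k$ for $k\in\mathbb Z$ by $\rho_0=1$ and
$\rho_k=r(k)\rho_{k-1}$. Taking the product in (\ref{tau}) row by row gives
\begin{equation}\label{rho}
r_\la(M)=\prod_{i=1}^N\frac{\rho_{M+\la_i-i}}{\rho_{M-i}},\qquad N\ge l(\la).
\end{equation}

\section{Hypergeometric tau-functions}

\subsection{Additional symmetries and the Schur expansion}

Let $r,\tilde r:\mathbb Z\to\mathbb C$ be arbitrary. Written in modes, the generators of additional
symmetries used in \cite{OS1} are, for $m\ge1$,
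\begin{align*}
A_m&=\sum_{k\in\mathbb Z}r(k)r(k-1)\cdots r(k-m+1)\,\psi^*_{k-m}\psi_k,&
A(\beta)&=\sum_{m\ge1}\beta_mA_m,\\
\tilde A_m&=\sum_{k\in\mathbb Z}\tilde r(k)\tilde r(k-1)\cdots\tilde r(k-m+1)\,\psi_{k-m}\psi^*_k,&
\tilde A(\bt)&=\sum_{m\ge1}t_m\tilde A_m.
\end{align*}
For $\tilde r=r$ the operator $\tilde A_m$ is the transpose of $-A_m$. For $\tilde r=r=1$ the
operators $\tilde A(\bt)$ and $-A(\beta)$ are the usual Hamiltonians $H(\bt)$ and $H^*(\beta)$.

\head{Lemma 1.} {\em Let $Y=(y_1,\dots,y_N)$ and $P_Y(u)=\sum_{j=0}^Nc_ju^{N-j}$. Suppose that
$F:\mathbb Z_{\ge0}^N\to\mathbb C[Y]$ is antisymmetric and satisfies
\begin{equation}\label{rec}
\sum_{j=0}^Nc_jF(k_1-j,k_2,\dots,k_N)=0\qquad\text{whenever } k_1\ge N.
\end{equation}
Then $F(\la+\delta)=F(\delta)\,s_\la([Y])$ for $l(\la)\le N$.}

\pf Such a function is determined by $F(\delta)$, by induction on $k_1+\dots+k_N$. Indeed, if some
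$k_i\ge N$, we move it to the first place and lower it by (\ref{rec}), where $c_0=1$. If all
$k_i<N$, then either two arguments coincide or $\bk$ is a permutation of $\delta$.
The alternant $\Delta_{\bk}(Y)$ is antisymmetric in $\bk$, and it satisfies (\ref{rec}) because
$P_Y(y_i)=0$. Hence $\Delta(Y)F(\bk)=F(\delta)\Delta_{\bk}(Y)$.\done

\head{Lemma 2.} {\em For all $r$, $M$ and $\la$,}
\begin{equation}\label{coef}
\langle\la,M|e^{-A(\beta)}|M\rangle=r_\la(M)\,s_\la(\beta).
\end{equation}

\pf The operator $A_m$ moves one particle up by $m$ levels. It acts on each basis vector by a finite
sum and raises the size of the partition by $m$. So both sides of (\ref{coef}) are polynomials in
$\beta_1,\dots,\beta_{|\la|}$ and in finitely many values of $r$. We may therefore assume that $r$ has no
zeros and that $\beta=[Y]$, where $Y$ has length $N>|\la|$.

Put $\chi_k=\psi^*_k/\rho_k$, and let $S$ be the linear map $\chi_k\mapsto\chi_{k-1}$. The
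anticommutation relations give $[A_m,\chi_k]=\chi_{k-m}=S^m\chi_k$. Hence
\[
e^{-A(\beta)}\chi_ke^{A(\beta)}=e^{-\xi([Y],S)}\chi_k=\prod_{i=1}^N(1-y_iS)\,\chi_k
=\sum_{j=0}^Nc_j\chi_{k-j}.
\]
For $k\ge M$ we have $\chi_k|M\rangle=0$, and so $\sum_jc_j\chi_{k-j}\,e^{-A(\beta)}|M\rangle=0$. With
$L=M-N$, this shows that the antisymmetric function
\[
F(\bk)=\langle L|\chi_{L+k_N}\cdots\chi_{L+k_1}\,e^{-A(\beta)}|M\rangle
\]
satisfies (\ref{rec}). By (\ref{basis}) and $\langle M|e^{-A(\beta)}|M\rangle=1$,
\[
F(\la+\delta)=\frac{\langle\la,M|e^{-A(\beta)}|M\rangle}{\prod_{i=1}^N\rho_{M+\la_i-i}},\qquad
F(\delta)=\frac1{\prod_{i=1}^N\rho_{M-i}}.
\]
Lemma 1 and (\ref{rho}) now give (\ref{coef}).\done

\head{Proposition 1} (Orlov and Scherbin). {\em For all $r,\tilde r$ and $M$,
\begin{equation}\label{main}
\langle M|e^{\tilde A(\bt)}e^{-A(\beta)}|M\rangle=\sum_\la(\tilde rr)_\la(M)\,s_\la(\bt)\,s_\la(\beta).
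\end{equation}
In particular, $\langle M|e^{H(\bt)}e^{-A(\beta)}|M\rangle=\tau_r(M,\bt,\beta)$.}

\pf Transposing (\ref{coef}), with $\tilde r$ in place of $r$, gives
$\langle M|e^{\tilde A(\bt)}|\la,M\rangle=\tilde r_\la(M)s_\la(\bt)$. Multiply this by (\ref{coef}) and sum
over $\la$.\done

This proves Propositions 1 and 2 of \cite{OS1}.

\head{Remark 1.} The TL form of the correlator follows in the same way. Let $r$ have no zeros, and put
$C_0=1$, $C_{M+1}=\rho_MC_M$ for $M\in\mathbb Z$. The operator
$g=\exp\sum_k(\log\rho_k)\,{:}\psi_k\psi_k^*{:}$, normally ordered with respect to $|0\rangle$, is diagonal.
It contributes $\rho_k$ for each occupied level $k\ge0$ and $\rho_k^{-1}$ for each empty level $k<0$.
By (\ref{rho}) its eigenvalue on $|\la,M\rangle$ is $C_Mr_\la(M)$. The case $r=1$ of (\ref{coef}) and its
transpose then give
\[
\langle M|e^{H(\bt)}\,g\,e^{H^*(\beta)}|M\rangle=C_M\,\tau_r(M,\bt,\beta).
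\]
Applied to the function $\tilde rr$, this is Proposition 3 of \cite{OS1}, with the sign of $H^*$
taken as in \cite[(3.3.1)]{OS2}.

\subsection{The bilinear identity}

In \cite{OS1} tau-functions are defined as correlators of the above kinds, so in that sense the
theorem is already proved. We now check the equations of the hierarchies themselves. We use only
the series (\ref{tau}), and we write $\tau=\tau_r$.

Take four independent sets of times $\bt,\beta,\bt',\beta'$ and two integers $M,M'$. With
$\res_u$ denoting the coefficient of $u^{-1}$, put
\begin{align*}
I&=\res_u\;u^{M'-M-1}e^{\xi(\bt-\bt',1/u)}\,\tau(M,\bt-[u],\beta)\,\tau(M'+1,\bt'+[u],\beta'),\\
J&=\res_u\;u^{M-M'-1}e^{\xi(\beta'-\beta,1/u)}\,\tau(M+1,\bt,\beta+[u])\,\tau(M',\bt',\beta'-[u]).
\end{align*}
If $u$ is given degree one, the exponentials have degree zero. So each homogeneous component
of $I$ or $J$ is a polynomial in finitely many times and finitely many values of $r$.

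\head{Proposition 2.} {\em For all $r$, $M$ and $M'$,
\begin{equation}\label{hirota}
I\prod_{M<n\le M'}r(n)=J\prod_{M'<n\le M}r(n),
\end{equation}
where an empty product equals $1$.}

\pf By polynomiality we may assume that $r$ has no zeros. The claim then reads $\rho_{M'}I=\rho_MJ$.

Fix an integer $L<\min(M,M')$ and put $f(w)=\sum_{k\ge0}\rho_{L+k}w^k$. For two lists $X,Y$ of the same
length $N$, the Cauchy-Binet formula gives
\begin{align}
\det\big(f(x_iy_j)\big)&=\sum_{k_1>\dots>k_N\ge0}\rho_{L+k_1}\cdots\rho_{L+k_N}\,
\Delta_{\bk}(X)\Delta_{\bk}(Y)\notag\\
&=\rho_L\cdots\rho_{L+N-1}\,\Delta(X)\Delta(Y)\,\tau(L+N,[X],[Y]).\label{det}
\end{align}
In the second line we put $\bk=\la+\delta$ and used (\ref{schur}) and (\ref{rho}).

Now take four lists of independent indeterminates, of lengths
\[
|X|=M+1-L,\quad |Y|=M-L,\quad |X'|=M'-L,\quad |Y'|=M'+1-L,
\]
and set $\bt=[X]$, $\beta=[Y]$, $\bt'=[X']$, $\beta'=[Y']$. All four lengths tend to infinity as
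$L\to-\infty$, so it suffices to prove the claim for these values of the times. By (\ref{miwa}),
\begin{equation}\label{pref}
u^{M'-M-1}e^{\xi(\bt-\bt',1/u)}=\frac{P_{X'}(u)}{P_X(u)},\qquad
u^{M-M'-1}e^{\xi(\beta'-\beta,1/u)}=\frac{P_Y(u)}{P_{Y'}(u)},
\end{equation}
where fractions are expanded at $u=\infty$. For $x\in X$ and $y\in Y'$ put
\[
\alpha_x=\frac{\tau(M,\bt-[x],\beta)}{P_{X\setminus x}(x)},\qquad
\alpha'_y=\frac{\tau(M',\bt',\beta'-[y])}{P_{Y'\setminus y}(y)}.
\]
Expand the determinant (\ref{det}) for the lists $X$ and $(u,Y)$ along its first column, and evaluate
each minor by (\ref{det}) again. Since $\Delta(u,Y)=P_Y(u)\Delta(Y)$ and
$\Delta(X)=(-1)^{i-1}P_{X\setminus x_i}(x_i)\Delta(X\setminus x_i)$, the signs cancel and we get
\begin{equation}\label{col}
\rho_M\,P_Y(u)\,\tau(M+1,\bt,\beta+[u])=\sum_{x\in X}\alpha_xf(xu).
\end{equation}
The series $\tau$ is symmetric in its two sets of times, so likewise
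\begin{equation}\label{row}
\rho_{M'}\,P_{X'}(u)\,\tau(M'+1,\bt'+[u],\beta')=\sum_{y\in Y'}\alpha'_yf(uy).
\end{equation}
Finally, partial fractions give
$\res_uG(u)/P_X(u)=\sum_{x\in X}G(x)/P_{X\setminus x}(x)$ for a polynomial $G$. Degree by degree,
the same holds for a power series $G$ in $u$ and the Miwa variables. By
(\ref{pref})--(\ref{row}), therefore,
\begin{align*}
\rho_{M'}I&=\res_u\frac{\tau(M,\bt-[u],\beta)}{P_X(u)}\sum_{y\in Y'}\alpha'_yf(uy)
=\sum_{x\in X}\sum_{y\in Y'}\alpha_x\alpha'_yf(xy),\\
\rho_MJ&=\res_u\frac{\tau(M',\bt',\beta'-[u])}{P_{Y'}(u)}\sum_{x\in X}\alpha_xf(xu)
=\sum_{y\in Y'}\sum_{x\in X}\alpha_x\alpha'_yf(xy).
\end{align*}
The two double sums are equal.\done

Identity (\ref{hirota}) contains both hierarchies. If $M'=M-1$ and $\beta'=\beta$, then $J$ is the residue of
a power series in $u$, so $J=0$ and hence $I=0$. With $z=1/u$ this is the bilinear identity of the KP hierarchy,
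\[
\res_z\;e^{\xi(\bt-\bt',z)}\,\tau_r(M,\bt-[z^{-1}],\beta)\,\tau_r(M,\bt'+[z^{-1}],\beta)=0,
\]
and it holds for every $r$. If $r$ has no zeros, (\ref{hirota}) can be written as
$C_MC_{M'+1}I=C_{M+1}C_{M'}J$. This is the bilinear identity of the TL hierarchy \cite{UT} for the
sequence $C_M\tau_r(M,\bt,\beta)$, with $-\beta$ as the second set of times.

For every $r$ we may also put $M'=M-1$ and $\bt'=\bt$ in (\ref{hirota}) and differentiate with respect to
$\beta'_1$ at $\beta'=\beta$. The result is the Toda equation in the form given in \cite{OS1}:
\[
\tau(M)\,\partial_{t_1}\partial_{\beta_1}\tau(M)-\partial_{t_1}\tau(M)\,\partial_{\beta_1}\tau(M)
=r(M)\,\tau(M-1)\,\tau(M+1).
\]

\subsection{Examples of the tau-functions}

It remains to recognize the hypergeometric functions among the series (\ref{tau}). Here we follow
\cite{OS1}. Let $0<|q|<1$, let $h_{ij}$ be the hook lengths of $\la$, and let
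$n(\la)=\sum_i(i-1)\la_i$. With products taken over $(i,j)\in\la$, put
\begin{align*}
(a)_\la&=\prod(a+j-i),& H_\la&=\prod h_{ij},\\
(q^a;q)_\la&=\prod(1-q^{a+j-i}),& H_\la(q)&=\prod(1-q^{h_{ij}}).
\end{align*}
Let $\beta^{(1)}=(1,0,0,\dots)$ and $\beta^{(q)}_m=1/(m(1-q^m))$. We use three classical evaluations
\cite[I.3, Examples 1, 2, 5]{Mac}:
\begin{equation}\label{hooks}
s_\la(\beta^{(1)})=\frac1{H_\la},\quad s_\la(\beta^{(q)})=\frac{q^{n(\la)}}{H_\la(q)},\quad
s_\la([1,q,\dots,q^{N-1}])=\frac{q^{n(\la)}(q^N;q)_\la}{H_\la(q)}.
\end{equation}
Below $X$ and $Y$ have length $N$. The parameters $a_i$ are arbitrary, and the $b_j$ are such that the
denominator of $r$ has no integer zeros.

\head{Example 1.} For $r(n)=\prod_{i=1}^p(a_i+n)/\prod_{j=1}^s(b_j+n)$ we get
\[
\tau_r(M,[X],\beta^{(1)})=\sum_{l(\la)\le N}
\frac{\prod_i(a_i+M)_\la}{\prod_j(b_j+M)_\la}\,\frac{s_\la([X])}{H_\la}.
\]
This is the function ${}_pF_s$ of a matrix argument with eigenvalues $X$. The lattice variable $M$
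shifts all of its parameters.

\head{Example 2.} For $r(n)=\prod_{i=1}^p(1-q^{a_i+n})/\prod_{j=1}^s(1-q^{b_j+n})$ we get Milne's
multiple basic series ${}_p\Phi_s$:
\[
\tau_r(M,[X],\beta^{(q)})=\sum_{l(\la)\le N}
\frac{\prod_i(q^{a_i+M};q)_\la}{\prod_j(q^{b_j+M};q)_\la}\,\frac{q^{n(\la)}}{H_\la(q)}\,s_\la([X]).
\]

\head{Example 3.} Divide the function $r(n)$ of Example 2 by $1-q^{N+n}$ for $n>-N$, and leave its other
values unchanged. Only $n>-N$ enters $r_\la(0)$ when $l(\la)\le N$. So (\ref{hooks}) gives the basic
series in two sets of variables:
\[
\tau_r(0,[X],[Y])=\sum_{l(\la)\le N}
\frac{\prod_i(q^{a_i};q)_\la}{\prod_j(q^{b_j};q)_\la}\,\frac{q^{n(\la)}}{H_\la(q)}\,
\frac{s_\la([X])\,s_\la([Y])}{s_\la([1,q,\dots,q^{N-1}])}.
\]

\subsection{Further generalization}

Lemma 2 also determines all the other matrix elements of $e^{-A}$. For $\mu\subset\la$,
\begin{equation}\label{skew}
\langle\la,M|e^{-A(\gamma)}|\mu,M\rangle=s_{\la/\mu}(\gamma)\prod_{(i,j)\in\la/\mu}r(M+j-i),
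\end{equation}
and the remaining elements vanish. To see this, we may again assume that $r$ has no zeros. With
$\phi_k=\rho_k\psi_k$ we have $A_n=\sum_k\chi_{k-n}\phi_k$ and $[A_m,\phi_k]=-\phi_{k+m}$, so
$[A_m,A_n]=A_{m+n}-A_{m+n}=0$. Thus $e^{-A(\gamma)}e^{-A(\beta)}=e^{-A(\beta+\gamma)}$, and Lemma 2 gives
\[
\sum_\mu\langle\la,M|e^{-A(\gamma)}|\mu,M\rangle\,r_\mu(M)s_\mu(\beta)=r_\la(M)\,s_\la(\beta+\gamma).
\]
Now use $s_\la(\beta+\gamma)=\sum_{\mu\subset\la}s_{\la/\mu}(\gamma)s_\mu(\beta)$ \cite[I.5]{Mac} and compare the
coefficients of $s_\mu(\beta)$. Multiplying the matrices (\ref{skew}) and their transposes expands a
correlator with several exponentials over chains of partitions, as in \cite[Proposition 5]{OS1}.

\section*{Conclusion}

In Miwa variables the exponential $e^{-\xi}$ becomes a polynomial, and both halves of the
Orlov-Scherbin theorem come from this fact. In the correlator it is the characteristic
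polynomial of a recurrence, whose antisymmetric solutions are multiples of the alternant. In the
bilinear identity its roots are the poles that turn each residue into a finite sum. The function $r$
enters only through the numbers $\rho_k$, and its zeros are covered by polynomiality.

\end{document}
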